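\documentclass[leqno]{article}
\usepackage{amsmath, amssymb, amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A local limit theorem for point counts of hyperelliptic curves over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the exact values of the point counts of a random hyperelliptic curve of genus $g$ over $\F_q$, with $q$ odd. We prove that the counts over $\F_q,\dots,\F_{q^k}$ are jointly close in total variation to those of a random Euler product as soon as $q^k\le g^{1+\log 2-\varepsilon}$. In particular, the number of rational points satisfies a local limit theorem for $g\ge q^{0.591}$. This was known for $g$ larger than a multiple of $q$, as a consequence of the independence of the fibers of the double cover, and that independence is false for $g\le q/(4\log q)$. We also construct curves with prescribed point counts in the wider range $q^k\le g^{2-\varepsilon}$.
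\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{introduction}

Let $q$ be an odd prime power, and let $C$ be a hyperelliptic curve of genus $g\ge2$ over $\F_q$. Its zeta function is
\[
Z_C(T)=\exp\Bigl(\sum_{r\ge1}N_r(C)\frac{T^r}{r}\Bigr),\qquad N_r(C)=|C(\F_{q^r})|.
\]
For a place $x$ of $\PR^1$, put $X_x(C)=1$, $-1$ or $0$ according as $x$ is split, inert or ramified in the double cover $C\to\PR^1$. Then
\begin{equation}\label{points}
N_r(C)=q^r+1+\sum_{\deg x\,\mid\, r}(\deg x)\,X_x(C)^{r/\deg x}.
\end{equation}
Throughout the paper, $C$ is drawn from the moduli space $\mathcal H_g(\F_q)$ with probability proportional to $1/|\Aut(C)|$.

Our subject is the local limit problem, which asks for the probability that the point counts take given integer values. The natural model is a random Euler product. Let $X=(X_x)$ be a family of independent random variables with
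\[
\Prob(X_x=0)=\frac1{|x|+1},\qquad \Prob(X_x=1)=\Prob(X_x=-1)=\frac{|x|}{2(|x|+1)},
\]
where $|x|=q^{\deg x}$, and define $N_r(X)$ by the right-hand side of \eqref{points}. For a given $k\ge1$ we write $\mathbf N=(N_1,\dots,N_k)$. Knowing $\mathbf N(C)$ is the same as knowing $Z_C(T)$ modulo $T^{k+1}$.

We first recall what is known. Kurlberg and Rudnick \cite{KR} proved that the fibers above the rational points become independent when $q$ is fixed and $g$ grows. In the form given by Bucur, David, Feigon and Lal\'in \cite[Theorem 1.1]{BDFL}, their result says that
\begin{equation}\label{known}
\Prob\bigl(N_1(C)=N\bigr)=\Prob\bigl(N_1(X)=N\bigr)\bigl(1+O(q^{(3q-2-2g)/2})\bigr),
\end{equation}
which has content for $g\ge 3q/2$. Both papers also show that $(N_1(C)-q-1)/\sqrt q$ tends to a Gaussian whenever $q$ and $g$ tend to infinity. This second statement concerns intervals of length comparable to $\sqrt q$. It gives no information on individual values, or even on $N_1(C)$ modulo $3$.

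There is a reason for the gap between the two results. There are at most $q^{2g+3}$ double covers of genus $g$, and each pattern $(X_x)_{\deg x=1}$ has probability at most $2^{-q-1}$ in the model. Hence, if $q\to\infty$ and $g\le q/(4\log q)$, the patterns that come from curves have total model probability $o(1)$. In this range the fibers are very far from independent. We show that the point counts nevertheless follow the model for $g$ smaller by a power of $q$.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $q$ is odd, $k\ge1$, and
\[
q^k\le g^{1+\log 2-\varepsilon},
\]
then
\[
\sum_{v\in\Z^k}\Bigl|\Prob\bigl(\mathbf N(C)=v\bigr)-\Prob\bigl(\mathbf N(X)=v\bigr)\Bigr|\ll_\varepsilon g^{-\delta}.
\]
\end{theorem}

Logarithms are natural, so that $1+\log2=1.6931\ldots$. The constants do not depend on $q$ or $k$. One may therefore fix $q$ and let $k$ grow with $g$, or take $k=1$ and let $q$ grow. The second choice gives the following.

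\begin{corollary}\label{llt}
There is an absolute constant $\delta>0$ such that, for $q$ odd and $g\ge q^{0.591}$,
\[
\sum_{t\in\Z}\Bigl|\Prob\bigl(|C(\F_q)|=q+1+t\bigr)-\bigl(1+(-1)^te^{-2}\bigr)\frac{e^{-t^2/2q}}{\sqrt{2\pi q}}\Bigr|\ll q^{-\delta}.
\]
In the same range, $|C(\F_q)|$ becomes uniformly distributed, in total variation, modulo any odd integer $m=o(\sqrt q)$ as $q\to\infty$.
\end{corollary}

If we ask only for the existence of a curve with given point counts, the exponent $1+\log 2$ can be replaced by $2$.

\begin{theorem}\label{existence}
For every $\varepsilon>0$ there are $\delta>0$ and $g_0$ with the following property. Suppose that $q$ is odd, $g\ge g_0$ and $q^k\le g^{2-\varepsilon}$. Then every $v\in\Z^k$ with $\Prob(\mathbf N(X)=v)\ge\exp(-g^\delta)$ equals $\mathbf N(C)$ for some hyperelliptic curve $C$ of genus $g$ over $\F_q$.
\end{theorem}

\begin{corollary}\label{everyvalue}
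For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for all sufficiently large odd $q$. If $g\ge q^{1/2+\varepsilon}$ and $t$ is an integer with $|t|\le q^{1/2+\delta}$, then some hyperelliptic curve of genus $g$ over $\F_q$ has exactly $q+1+t$ rational points.
\end{corollary}

These results solve the local limit problem only in the ranges stated. For fixed $g$ and large $q$ one expects the Sato--Tate density times a product of $\ell$-adic densities. See Gekeler \cite{Ge} for elliptic curves, Ballini, Lombardo and Verzobio \cite{BLV} for a conjecture in higher genus, and Ma and Yap \cite{MY} for abelian varieties. We do not reach that regime, and Theorem \ref{main} says nothing when $g$ is a small power of $q$.

The proof uses the factorization of the branch locus. Each large irreducible factor contributes an independent vector of signs, which has small bias in the sense of Naor and Naor \cite{NN}. One application of the Cauchy--Schwarz inequality uses up one factor and removes about half of the places from the characteristic function. We continue until the Fourier expansion of what is left is short enough for Weil's bound.

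The ingredients have precedents. Repeated Cauchy--Schwarz over independent blocks appears in the work of Babai, Nisan and Szegedy \cite{BNS}, and Bourgain \cite{Bo} used differencing to estimate exponential sums involving two different moduli. Products of independent small-bias vectors were studied by Bogdanov and Viola \cite{BV}, and their behavior modulo $3$ by Meka and Zuckerman \cite{MZ}. The use of the prime factors of a typical discriminant as independent coordinates is central in the work of Smith \cite{Sm}.

Section \ref{setting} fixes the notation and records the consequence of Weil's theorem that we need. In Section \ref{reduction} we deduce Theorem \ref{main} and Corollary \ref{llt} from a theorem on products of sign vectors and two facts about factorization. The theorem is proved in Section \ref{products}, and the two facts in Section \ref{factorization}. Section \ref{prescribed} contains the proofs of Theorem \ref{existence} and Corollary \ref{everyvalue}. In Section \ref{heuristic} we explain informally where the exponents come from.

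\section{Setting and notation}
\label{setting}

Put $n=2g+2$, and let $\mathcal F_n$ be the set of square-free binary forms of degree $n$ over $\F_q$. Each $F\in\mathcal F_n$ defines a curve $C_F:Y^2=F$ of genus $g$. Every hyperelliptic curve $C$ of genus $g$ arises in this way, from a number of forms proportional to $1/|\Aut(C)|$; see \cite[Section 6]{BDFL}. So we may take $C=C_F$ with $F$ uniform in $\mathcal F_n$.

The divisor of $F$ is then uniform among the reduced effective divisors of degree $n$ on $\PR^1$. These divisors have generating function
\begin{equation}\label{reduced}
\prod_x\bigl(1+u^{\deg x}\bigr)=\frac{(1+u)(1-qu^2)}{1-qu},
\end{equation}
so there are $q^n(1-q^{-2})$ of them for $n\ge3$.

Let $\PP_k$ be the set of places of degree at most $k$. We identify a set of places with the corresponding reduced divisor. The standard count of irreducible polynomials gives
\begin{equation}\label{places}
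\sum_{x\in\PP_k}\deg x\le 2q^k,\qquad \sum_{\deg x=d}\frac1{|x|}=\frac1d+O\Bigl(\frac{q^{-d/2}}d\Bigr).
\end{equation}

Represent each finite place $x$ by a vector $(\theta_x,1)$ with $\theta_x\in\F_{|x|}$, and represent $\infty$ by $(1,0)$. For a binary form $F$ of any degree, let $\chi_x(F)$ be the quadratic character of $\F_{|x|}$ evaluated at the value of $F$ on this vector. Then $\chi_x$ is multiplicative, and $X_x(C_F)=\chi_x(F)$ for $F\in\mathcal F_n$. We write
\begin{align*}
D(F)&=\{x\in\PP_k:\chi_x(F)=0\},\\
S_d(F)&=\sum_{\deg x=d}\chi_x(F)\qquad(1\le d\le k),
\end{align*}
and define $D(X)$ and $S_d(X)$ in the same way. By \eqref{points}, the vector $\mathbf N$ is a function of $D$ and $(S_1,\dots,S_k)$. Total variation distance is denoted by $\dTV$.

Let $A$ be a finite set. Vectors indexed by $A$ are multiplied coordinate by coordinate. A random vector $U\in\{\pm1\}^A$ is called \emph{$\beta$-biased} if
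\[
\Bigl|\E\prod_{x\in B}U_x\Bigr|\le\beta\qquad\text{for every nonempty }B\subseteq A.
\]
This property is preserved by restriction to a subset of $A$, and by multiplication by any sign vector independent of $U$.

\begin{lemma}\label{weil}
Let $d>k$, and let $P$ be uniform among the irreducible binary forms of degree $d$. Then $U(P)=(\chi_x(P))_{x\in\PP_k}$ is $8q^{k-d/2}$-biased. Two independent such forms are proportional with probability at most $3dq^{-d}$.
\end{lemma}

\begin{proof}
Since $d\ge2$, we may write $P=cP'$, where $c\in\F_q^*$ and the monic irreducible polynomial $P'$ are independent and uniform. Let $\pi(d)$ be the number of choices for $P'$. Proper prime powers contribute at most $2q^{d/2}$ to $\sum_{\deg f=d}\Lambda(f)=q^d$. Hence $d\pi(d)\ge q^d/3$, which gives the second statement.

If $B=\{\infty\}$, the average over $c$ vanishes. For any other nonempty $B\subseteq\PP_k$ we have $\prod_{x\in B}\chi_x(P)=\pm\psi(P')$. Here the sign depends only on $c$, and $\psi$ is a nontrivial Dirichlet character whose modulus has degree at most $2q^k$. Weil's theorem (see \cite[Chapter 4]{Ro}) gives
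\[
\Bigl|\sum_{\deg f=d}\Lambda(f)\psi(f)\Bigr|\le2q^kq^{d/2}.
\]
So the average of $\psi(P')$ has absolute value at most $3(2q^k+2)q^{-d/2}\le8q^{k-d/2}$.
\end{proof}

We will always have $q^k\le n^2$, and hence $k\le2\log n$. As $q\ge3>e$, Lemma \ref{weil} shows that for fixed $\gamma>0$ and $n$ large in terms of $\gamma$,
\begin{equation}\label{bias}
U(P)\text{ is }e^{-d/2}\text{-biased whenever }d\ge n^\gamma.
\end{equation}

\section{Reduction to products of sign vectors}
\label{reduction}

In this section we derive Theorem \ref{main} from the next three statements. The first one does not involve curves.

\begin{theorem}\label{signs}
Let $0<\eta\le1/2$ and $\rho=(1+\eta)/2$. Let $J,L$ be positive integers and let $K,M$ be positive real numbers such that
\begin{equation}\label{conditions}
\rho^JM\le K,\qquad 8\eta^{-2}2^JL\le K,\qquad 8(1+\eta)^JML\le K^2.
\end{equation}
Let $A$ be a set with at most $M$ elements, and let $V,U^{(1)},\dots,U^{(J)}$ be independent random vectors in $\{\pm1\}^A$. Suppose that $V$ is $e^{-2K}$-biased and that $U^{(j)}$ is $(\eta/e)^{2^jL}$-biased for $1\le j\le J$. Then $W=VU^{(1)}\cdots U^{(J)}$ satisfies
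\[
\Bigl|\E\,e^{i\langle\varphi,W\rangle}-\prod_{x\in A}\cos\varphi_x\Bigr|\le4e^{-L}\qquad\text{for every }\varphi\in\R^A.
\]
\end{theorem}

The product of cosines is the characteristic function of a uniform vector $W^*\in\{\pm1\}^A$. Suppose that $A\subseteq\PP_k$, and let $\mathbf S(W)\in\Z^k$ be the vector whose $d$-th entry is the sum of the $W_x$ with $\deg x=d$. Take $\varphi_x$ to depend only on $\deg x$, and apply Fourier inversion on $\Z^k$. This shows that the probabilities with which $\mathbf S(W)$ and $\mathbf S(W^*)$ take any given value differ by at most $4e^{-L}$. Therefore
\begin{equation}\label{inversion}
\dTV\bigl(\mathbf S(W),\mathbf S(W^*)\bigr)\le4(2M+1)^ke^{-L}.
\end{equation}

\begin{proposition}\label{small}
There is an absolute constant $c_1$ such that, for $F$ uniform in $\mathcal F_n$, both $\Prob(\deg D(X)>n/2)$ and $\dTV(D(F),D(X))$ are $O((2k)^{c_1}e^{-n/4k})$.
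\end{proposition}

\begin{proposition}\label{large}
Let $0<\tau\le1/20$ and $J=\lfloor(1-4\tau)\log n\rfloor$. With probability $1-O_\tau(n^{-\tau^2})$, a uniform $F\in\mathcal F_n$ has pairwise nonproportional irreducible factors $P_0,\dots,P_J$ such that
\begin{equation}\label{typical}
\deg P_0\ge n^{1-\tau/2},\qquad \deg P_j\ge2^jn^{2\tau}\quad(1\le j\le J).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\varepsilon\le1/2$ and that $n$ is large in terms of $\varepsilon$. Put $\tau=\eta=\varepsilon/10$ and
\[
M=n^{1+\log2-\varepsilon},\qquad K=n^{1-\tau},\qquad L=\lceil n^\tau\rceil,\qquad J=\lfloor(1-4\tau)\log n\rfloor.
\]
Then $|\PP_k|\le2q^k\le M$. Using $(1+\eta)^J\le n^\tau$ and $4\log2<3$, we find
\[
\rho^JM\ll n^{1-6\tau},\qquad 2^JL\ll n^{\log2+\tau},\qquad (1+\eta)^JML\ll n^{1+\log2}.
\]
Since $\tau\le1/20$, the three conditions \eqref{conditions} hold for large $n$.

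Let $y=n^{2\tau}$, which exceeds $k$. By the \emph{type} of $F$ we mean the following two pieces of data:
\begin{itemize}
\item the part $D'$ of the divisor of $F$ supported on places of degree less than $y$;
\item the multiset $d_0,\dots,d_r$ of the degrees of the other irreducible factors.
\end{itemize}
The type determines $D(F)$. It also determines whether $F$ has factors as in \eqref{typical}, and we call it \emph{good} if $F$ does.

Fix a good type, numbered so that $d_0,\dots,d_J$ satisfy the inequalities \eqref{typical}. Fix a form $F'$ with divisor $D'$, and choose independent uniform irreducible forms $P_0,\dots,P_r$ of degrees $d_0,\dots,d_r$. Every form of the given type equals $F'P_0\cdots P_r$ for the same number of tuples. So, conditionally on the $P_j$ being pairwise nonproportional, this product is uniform among the forms of that type. By Lemma \ref{weil}, dropping the condition changes its law by at most $3n^33^{-y}$ in total variation.

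On the set $A=\PP_k\setminus D(F)$, the character values of the product form the vector $VU^{(1)}\cdots U^{(J)}$, where
\[
U^{(j)}=U(P_j)|_A\quad(1\le j\le J),\qquad V=\bigl(\chi_x(F'P_0P_{J+1}\cdots P_r)\bigr)_{x\in A}.
\]
These vectors are independent. For large $n$, the inequalities \eqref{typical} give
\[
d_0/2\ge2K,\qquad d_j/2\ge2^jL\log(e/\eta)\quad(1\le j\le J).
\]
By \eqref{bias}, the hypotheses of Theorem \ref{signs} are satisfied.

In the model, conditionally on $D(X)=D(F)$, the vector $(X_x)_{x\in A}$ is uniform in $\{\pm1\}^A$. Thus \eqref{inversion} compares the law of $\mathbf N(C_F)$ given the type with the law of $\mathbf N(X)$ given $D(X)=D(F)$. Their distance is at most
\[
4(2M+1)^ke^{-L}+3n^33^{-y}\ll_\varepsilon\exp(-n^\tau/2),
\]
because $(2M+1)^k=\exp(O(\log^2n))$. Averaging over all types, we obtain
\begin{align*}
\dTV\bigl(\mathbf N(C_F),\mathbf N(X)\bigr)\le{}&\dTV\bigl(D(F),D(X)\bigr)\\
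&+\Prob(\text{the type is not good})+O_\varepsilon\bigl(\exp(-n^\tau/2)\bigr).
\end{align*}
By Propositions \ref{small} and \ref{large}, this is $O_\varepsilon(n^{-\tau^2})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{llt}]
Since $1/0.591<1+\log2$, Theorem \ref{main} with $k=1$ allows us to replace $C$ by the model. Write $\gamma_q(t)=(2\pi q)^{-1/2}e^{-t^2/2q}$ and $z=|D(X)|$. The variable $z$ is binomial with mean $1$, and
\[
\E(-1)^z=\Bigl(1-\frac2{q+1}\Bigr)^{q+1}=e^{-2}+O(1/q).
\]
We have $z\le\sqrt q$ with probability at least $1-q^{-1/2}$. Given such a value of $z$, the sum $S_1(X)$ is a sum of $q+1-z$ independent fair signs, and it is congruent to $z$ modulo $2$. By Stirling's formula, its law is within $O(q^{-1/4})$ in $\ell^1$ of the function $2\gamma_q(t)1_{t\equiv z\ (\mathrm{mod}\ 2)}$. The first statement follows on averaging over $z$, since $2\Prob(z\equiv t\bmod2)=1+(-1)^t\E(-1)^z$.

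The function $\gamma_q$ is unimodal with maximum $O(q^{-1/2})$. Its sum over any residue class modulo $2m$ is therefore $1/(2m)+O(q^{-1/2})$. For odd $m$, each class modulo $m$ is the union of an even class and an odd class modulo $2m$. Hence the distance from the uniform law modulo $m$ is $O(mq^{-1/2}+q^{-\delta})$.
\end{proof}

\section{Distribution of sums for products of sign vectors}
\label{products}

In this section we prove Theorem \ref{signs}. For a real number $\theta$, let $a(\theta)\in[0,\pi/4]$ be its distance to $\frac\pi2\Z$. For $\varphi\in\R^A$, put
\[
\|\varphi\|=\sum_{x\in A}a(\varphi_x),\qquad\text{so that}\qquad\|\varphi\|\le|\supp\varphi|.
\]
The numbers $|\cos\theta|$ and $|\sin\theta|$ are equal to $\cos a(\theta)$ and $\sin a(\theta)$ in some order. Also, $\cos t\le e^{-t^2/2}$ on $[0,\pi/2]$. It follows that
\begin{gather}
|\cos\theta|+|\sin\theta|\le e^{a(\theta)},\label{trig1}\\
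|\cos\theta|\le e^{-a(\theta)^2/2},\qquad|\cos2\theta|=\cos2a(\theta)\le e^{-2a(\theta)^2}.\label{trig2}
\end{gather}

We need two lemmas on a single biased vector. The first one treats the frequencies for which $\|\varphi\|$ is small.

\begin{lemma}\label{expand}
If $U$ is $\beta$-biased, then
\[
\Bigl|\E\,e^{i\langle\varphi,U\rangle}-\prod_{x\in A}\cos\varphi_x\Bigr|\le\beta e^{\|\varphi\|}.
\]
\end{lemma}

\begin{proof}
Expand $e^{i\langle\varphi,U\rangle}=\prod_x(\cos\varphi_x+iU_x\sin\varphi_x)$ as a multilinear polynomial in the $U_x$. The constant term is $\prod_x\cos\varphi_x$, and every other monomial has expectation at most $\beta$ in absolute value. By \eqref{trig1}, the absolute values of the coefficients add up to at most $e^{\|\varphi\|}$.
\end{proof}

\begin{lemma}\label{concentrate}
Let $m$ be a positive even integer, and let $U$ be $(\eta/e)^m$-biased. Let $w\in[0,1]^A$, and suppose that $T=\sum_xw_x$ is at least $8\eta^{-2}m$. Then
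\[
\Prob\bigl(|\langle w,U\rangle|\ge\eta T\bigr)\le2e^{-m}.
\]
\end{lemma}

\begin{proof}
In the expansion of $\E\langle w,U\rangle^m$, the terms in which every index occurs an even number of times contribute at most
\[
(m-1)!!\Bigl(\sum_xw_x^2\Bigr)^{m/2}\le(mT)^{m/2}.
\]
The other terms contribute at most $(\eta/e)^mT^m$. By Markov's inequality, the probability is at most $(m/\eta^2T)^{m/2}+e^{-m}$. The lemma follows because $e^2<8$.
\end{proof}

From now on we assume the hypotheses of Theorem \ref{signs}. For $0\le j\le J$, put
\[
W_j=VU^{(j+1)}\cdots U^{(J)},\qquad\Phi_j(\varphi)=\E\,e^{i\langle\varphi,W_j\rangle}.
\]
Thus $W_0=W$ and $W_J=V$, and every $W_j$ is $e^{-2K}$-biased.

\begin{proposition}\label{descent}
Let $0\le j\le J$. If $|\supp\varphi|\le\rho^jM$ and $\|\varphi\|>K$, then
\[
|\Phi_j(\varphi)|\le3\exp(-2^jL).
\]
\end{proposition}

\begin{proof}
We argue by descending induction on $j$. For $j=J$ there is no such $\varphi$, since $\|\varphi\|\le\rho^JM\le K$. Suppose that the statement holds for some $j\ge1$. Let $\varphi$ satisfy
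\[
|\supp\varphi|\le\rho^{j-1}M,\qquad\|\varphi\|>K,
\]
and put $m=2^jL$.

Let $U$ and $U'$ be independent copies of $U^{(j)}$. We have $W_{j-1}=U^{(j)}W_j$, and the Cauchy--Schwarz inequality in the variable $W_j$ gives
\begin{equation}\label{cs}
|\Phi_{j-1}(\varphi)|^2\le\E_{W_j}\bigl|\E_U\,e^{i\langle\varphi U,W_j\rangle}\bigr|^2=\E_{U,U'}\,\Phi_j(\varphi'),
\end{equation}
where $\varphi'=\varphi\,(U-U')$. The support of $\varphi'$ is
\[
B=\{x\in\supp\varphi:U_xU'_x=-1\},
\]
and $\varphi'_x=\pm2\varphi_x$ for $x\in B$.

We apply Lemma \ref{concentrate} to the vector $UU'$ twice: once with $w$ the indicator function of $\supp\varphi$, and once with $w_x=a(\varphi_x)$. In both cases $T\ge\|\varphi\|>K\ge8\eta^{-2}m$, by the second condition in \eqref{conditions}. In both cases we also have $\sum_{x\in B}w_x=(T-\langle w,UU'\rangle)/2$. So, outside an event of probability at most $4e^{-m}$,
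\begin{equation}\label{halving}
|B|\le\rho^jM\qquad\text{and}\qquad\sum_{x\in B}a(\varphi_x)\ge K/4.
\end{equation}
Fix a pair $(U,U')$ for which \eqref{halving} holds.

\textbf{Case 1:} $\|\varphi'\|>K$.

The induction hypothesis applies to $\varphi'$, and gives $|\Phi_j(\varphi')|\le3e^{-m}$.

\textbf{Case 2:} $\|\varphi'\|\le K$.

By Lemma \ref{expand} and \eqref{trig2},
\[
|\Phi_j(\varphi')|\le\prod_{x\in B}|\cos2\varphi_x|+e^{-K}\le\exp\Bigl(-2\sum_{x\in B}a(\varphi_x)^2\Bigr)+e^{-K}.
\]
Using \eqref{halving}, the identity $2\rho=1+\eta$, and the third condition in \eqref{conditions}, we get
\[
2\sum_{x\in B}a(\varphi_x)^2\ge\frac{2(K/4)^2}{|B|}\ge\frac{2^jK^2}{8(1+\eta)^jM}\ge m.
\]
As $K\ge m$, it follows that $|\Phi_j(\varphi')|\le2e^{-m}$.

When \eqref{halving} fails we use $|\Phi_j|\le1$. Then \eqref{cs} gives $|\Phi_{j-1}(\varphi)|^2\le7e^{-m}$. Hence $|\Phi_{j-1}(\varphi)|\le3\exp(-2^{j-1}L)$, which completes the induction.
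\end{proof}

\begin{proof}[Proof of Theorem \ref{signs}]
If $\|\varphi\|\le K$, then Lemma \ref{expand} bounds the difference by $e^{-K}\le e^{-L}$. If $\|\varphi\|>K$, then $|\Phi_0(\varphi)|\le3e^{-L}$ by Proposition \ref{descent}, while \eqref{trig2} and \eqref{conditions} give
\[
\prod_{x\in A}|\cos\varphi_x|\le\exp\bigl(-K^2/2M\bigr)\le e^{-L}.\qedhere
\]
\end{proof}

\section{Factorization of square-free forms}
\label{factorization}

Both results of this section are of a standard kind. We include the proofs because we need estimates that are uniform in $q$. Proposition \ref{small} is a version of the fundamental lemma of Kubilius; see \cite{ABT} for the case of all monic polynomials.

\begin{proof}[Proof of Proposition \ref{small}]
The letter $c$ stands for an absolute constant, which may change from line to line. By \eqref{places} we have $\sum_{x\in\PP_k}|x|^{-1}\ll\log2k$. Consequently
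\[
\E\exp\bigl(\deg D(X)/k\bigr)\le\prod_{x\in\PP_k}\Bigl(1+\frac e{|x|}\Bigr)\le(2k)^c,
\]
and Markov's inequality gives $\Prob(\deg D(X)>n/2)\le(2k)^ce^{-n/2k}$.

Put $G(u)=\prod_{x\in\PP_k}(1+u^{\deg x})^{-1}$. For every $D\subseteq\PP_k$,
\[
\Prob(D(X)=D)=q^{-\deg D}G(1/q),\qquad\text{and}\qquad G(1/q)\ge(2k)^{-c}.
\]
Let $R(m)$ be the number of reduced effective divisors of degree $m$ that are disjoint from $\PP_k$. By \eqref{reduced},
\[
\sum_{m\ge0}R(m)u^m=\frac{(1+u)(1-qu^2)}{1-qu}\,G(u).
\]
We move the contour in Cauchy's formula to the circle $|u|=q^{-1}e^{1/2k}$, whose radius is less than $0.55$. The only pole crossed is $u=1/q$. On this circle we have $|1-qu|\ge1/2k$ and $|qu^2|\le1$, and
\[
\log|G(u)|\le c\sum_{x\in\PP_k}|u|^{\deg x}\le c\log2k.
\]
Therefore
\[
R(m)=q^m(1-q^{-2})G(1/q)\bigl(1+O((2k)^ce^{-m/2k})\bigr).
\]
For $\deg D\le n/2$, we conclude that
\[
\Prob(D(F)=D)=\frac{R(n-\deg D)}{q^n(1-q^{-2})}=\Prob(D(X)=D)\bigl(1+O((2k)^ce^{-n/4k})\bigr).
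\]
The total variation distance is the sum over $D$ of the positive parts of $\Prob(D(X)=D)-\Prob(D(F)=D)$. The last formula bounds the terms with $\deg D\le n/2$, and the tail estimate bounds the others.
\end{proof}

Let $\omega(F;y)$ be the number of places of degree at least $y$ in the divisor of $F$. We use the same notation for a reduced divisor. The next proof is the usual one for upper bounds on sums of nonnegative multiplicative functions \cite[Chapter 0]{HT}.

\begin{lemma}\label{moment}
Let $0\le z\le1$ and $1\le y\le n$. With the convention $0^0=1$, we have
\[
\E\,z^{\omega(F;y)}\ll(n/y)^{z-1}
\]
for $F$ uniform in $\mathcal F_n$. The implied constant is absolute.
\end{lemma}

\begin{proof}
Write $h(D)=z^{\omega(D;y)}$, and let $D,D'$ run over reduced effective divisors. If $x\in D$, then $h(D)\le h(D-x)$. Moreover, the places of degree $d$ have total degree at most $2q^d$. Hence
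\begin{align*}
n\sum_{\deg D=n}h(D)&=\sum_{\deg D=n}h(D)\sum_{x\in D}\deg x\le2q^n\sum_{\deg D'<n}\frac{h(D')}{q^{\deg D'}}\\
&\le2q^n\prod_{\deg x\le n}\Bigl(1+\frac{h(x)}{|x|}\Bigr)\ll q^n\,y\,(n/y)^z,
\end{align*}
where the last step uses \eqref{places}. It remains to divide by $nq^n(1-q^{-2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
Lemma \ref{moment} with $z=0$ shows that $F$ has an irreducible factor of degree at least $n^{1-\tau/2}$, except with probability $O(n^{-\tau/2})$.

For $1\le j\le J$, put $y_j=2^jn^{2\tau}\le n$ and $\mu_j=\log(n/y_j)$. Since $\log2<1$,
\[
J-j+2\le\mu_j-2\tau\log n+2.
\]
We apply Lemma \ref{moment} with $z=e^{-\tau}$, and use $1-e^{-\tau}\ge\tau-\tau^2/2$ and $\mu_j\le\log n$. This gives
\begin{align*}
\Prob\bigl(\omega(F;y_j)<J-j+2\bigr)&\ll\exp\bigl(\tau(\mu_j-2\tau\log n)-(\tau-\tau^2/2)\mu_j\bigr)\\
&\le n^{-3\tau^2/2}.
\end{align*}
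The sum of these bounds over $j$ is $O_\tau(n^{-\tau^2})$.

Outside the exceptional events, list the irreducible factors of $F$ in order of decreasing degree. Let $P_0$ be the first, and let $P_j$ be the one in position $J-j+2$. These factors satisfy \eqref{typical}.
\end{proof}

\section{Curves with prescribed point counts}
\label{prescribed}

For an existence statement, we are free to choose the degrees of the factors.

\begin{proof}[Proof of Theorem \ref{existence}]
Assume again that $\varepsilon\le1/2$ and that $n$ is large in terms of $\varepsilon$. Put $\tau=\eta=\varepsilon/10$, $\delta=\tau/2$, and
\[
M=n^{2-\varepsilon},\qquad K=n^{1-\tau},\qquad L=\lceil n^\tau\rceil.
\]
Then $|\PP_k|\le M$. Let $J$ be the least integer such that $\rho^JM\le K$. We have $\rho^{-J}\le2n^{1-9\tau}$. Since $\rho\le0.525$, this gives $1\le J\le2\log n$, and so $(1+\eta)^J\le n^{2\tau}$. Therefore
\[
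2^JL=(1+\eta)^J\rho^{-J}L\ll n^{1-6\tau},\qquad(1+\eta)^JML\ll n^{2-7\tau},
\]
and the conditions \eqref{conditions} hold.

Let $v$ be as in the statement. By Proposition \ref{small}, the event $\deg D(X)>n/2$ has probability less than $\frac12\exp(-g^\delta)$. Hence there is a set $D\subseteq\PP_k$ with $\deg D\le n/2$ and
\[
\Prob\bigl(\mathbf N(X)=v\mid D(X)=D\bigr)\ge\tfrac12\exp(-g^\delta).
\]
Write $n-\deg D=d_0+\dots+d_J$, with every $d_j\ge n/(5\log n)$. Let $F'$ be a form with divisor $D$, and put $F=F'P_0\cdots P_J$, where the $P_j$ are independent uniform irreducible forms of degrees $d_j$.

On $A=\PP_k\setminus D$, take $V=(\chi_x(F'P_0))_{x\in A}$ and $U^{(j)}=U(P_j)|_A$. By \eqref{bias}, these vectors satisfy the hypotheses of Theorem \ref{signs}. By \eqref{inversion} and Lemma \ref{weil}, the probability that $F$ is square-free and $\mathbf N(C_F)=v$ is at least
\[
\tfrac12\exp(-g^{\tau/2})-4(2M+1)^ke^{-L}-3n^33^{-n/(5\log n)}.
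\]
This is positive for large $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{everyvalue}]
We may assume that $\varepsilon\le1/2$, so that $q\le g^{2-\varepsilon}$. Let $\delta_0<1$ be the exponent provided by Theorem \ref{existence}, and take $k=1$ and $\delta=\delta_0/8$.

Choose $z\in\{0,1\}$ with $z\equiv t\pmod2$, and put $m=q+1-z$. The event $|D(X)|=z$ has probability at least $1/4$. The entropy lower bound for binomial coefficients then gives
\[
\Prob\bigl(N_1(X)=q+1+t\bigr)\ge\frac{2^{-m}}4\binom m{(m+t)/2}\ge\frac{e^{-t^2/q}}{4(q+2)}.
\]
We have $t^2/q\le q^{\delta_0/4}$ and $g^{\delta_0}\ge q^{\delta_0/2}$. So the right-hand side exceeds $\exp(-g^{\delta_0})$ for large $q$, and Theorem \ref{existence} applies.
\end{proof}

\section{Heuristic}
\label{heuristic}

This section is informal, and no proof depends on it.

Small bias alone does not imply a local limit theorem. For example, a uniform vector of $M$ signs, conditioned to have sum divisible by $3$, has bias exponentially small in $M$. A single irreducible factor of degree $d$ can therefore be expected to control only about $d$ places, if we ignore logarithms. The largest factor of a typical $F$ has degree comparable to $g$. This accounts for the range $q^k\le g$, in which the fibers really are independent.

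Every further factor allows one application of \eqref{cs}, and so doubles the number of places that can be handled. A typical $F$ has about $\log g$ irreducible factors. We thus reach
\[
g\cdot2^{\log g}=g^{1+\log2}
\]
places, which is the exponent of Theorem \ref{main}.

Each application of \eqref{cs} also takes the square root of the final estimate, and that estimate is about $e^{-g}$ at best. No more than $\log_2g$ steps are useful, however many factors are available. This limits the number of places to $g^2$, which is the exponent of Theorem \ref{existence}. Both exponents come from the method, and we see no reason for either to be a true threshold.

\end{document}
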